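\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Htwo}{\mathcal H_2}
\newcommand{\Hinf}{\mathcal H_\infty}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Dfb}{D_{\mathrm{fb}}}
\newcommand{\Dsh}{D_{\mathrm{Sh}}}
\newcommand{\Dlti}{D_{\mathrm{LTI}}}

\begin{document}
\title{Delay-Constrained Joint Source-Channel Coding to Within a Universal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary remote Gaussian source is to be sent over a Gaussian channel without feedback and estimated after a prescribed delay. The least mean-square error over all causal codes, linear or not, is determined up to a constant factor in power. For white channel noise, it is shown to lie between the values of one convex program at the powers $\sigma^2$ and $\sigma^2/\kappa$. The constant $\kappa$ does not depend on the spectra, the delay or the signal-to-noise ratio. The program gives the exact optimum with noiseless feedback, so feedback is worth a bounded number of decibels. For colored channel noise, a directly observed source, and any power at least that of the noise, it is shown that zero-delay codes with $\kappa$ times that power attain Shannon's limit for unlimited delay. An example shows that linear time-invariant codes lose an unbounded factor. The value obtained for $\kappa$ is large and has not been optimized.
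\end{abstract}

\section{Introduction}
Shannon's separation theorem identifies the optimal performance theoretically achievable (OPTA) when a source is sent over a noisy channel. The least distortion is $\mathcal D(\mathcal C)$, where $\mathcal D$ is the distortion-rate function and $\mathcal C$ is the capacity \cite{berger}. In general, codes that approach this value need unbounded delay. In speech transmission, remote estimation and control, the relevant quantity is instead the OPTA under a delay constraint. Without feedback, this is unknown even for a first-order Gauss--Markov source on a white Gaussian channel.

Johannesson, Rantzer, Bernhardsson and Ghulchak \cite{jrbg} solved the problem within the class of linear time-invariant (LTI) codes. For a remote Gaussian source with arbitrary spectrum, they reduced it to minimizing
\begin{equation}\label{eq:lti}
\norm{R-X}_2^2+\frac1{\sigma^2}\norm{XN}_1^2
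\end{equation}
over $X\in\Htwo$. Here $R$ describes the source and the delay, $N$ describes the channel noise, and $\sigma^2$ is the power. They raised two further questions: what the delay-constrained OPTA is, and how much is lost by linearity.

This paper answers the first question up to an absolute factor in power. Let $D(\sigma^2)$ be the least distortion over all causal codes without feedback. The main result is that, for white noise of unit variance,
\begin{equation}\label{eq:main}
B(\sigma^2)\le D(\sigma^2)\le B(\sigma^2/\kappa),
\end{equation}
where $B$ is the value of a convex program closely related to (\ref{eq:lti}). One constant $\kappa$ serves for all spectra, delays and signal-to-noise ratios (SNR), and neither the distortion nor the delay is relaxed. For colored noise and SNR at least one, the same factor suffices to reach Shannon's limit with no delay at all. As for the second question, the loss of LTI codes is shown to be unbounded at every SNR.

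The obstacle is error propagation. An efficient code for a source with memory sends prediction errors. Without feedback, the encoder cannot know whether the decoder's prediction is right, and one wrong decision can cost arbitrarily much compared with the target distortion. The proof uses the fact that, for a stationary source described at $\rho$ nats per sample, an error is amplified over $j$ samples by at most $9^je^{\rho/4}$. Old errors can therefore be handled by a tree code whose reliability does not grow with $\rho$. Recent errors are too small to disturb a modulo operation of range $e^\rho$, and they act as analog noise. At low SNR, one random projection per block is sent digitally and the current block is sent uncoded.

The proof gives $\kappa=10^{13}$, so the result describes how the optimum scales and is not a design rule. Only scalar signals are treated, and for colored noise the range of SNR below one remains open.

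Sections \ref{sec:not} and \ref{sec:prob} give the notation and the problem. Section \ref{sec:sol} contains the lower bound, the codes and the theorems. Section \ref{sec:ex} compares with LTI codes, and Section \ref{sec:con} concludes. Two technical lemmas are proved in the appendix.

\subsection{Previous Research}
The function $B$ is a form of the causal rate-distortion function of Gorbunov and Pinsker \cite{gp}. That linear codes with feedback attain such bounds is known from \cite{tsm} for scalar Gauss--Markov sources. Derpich and {\O}stergaard \cite{do} realized the stationary bound for general spectra by filters around a channel with feedback, and showed that their design is convex. Lemmas \ref{lem:lower} and \ref{lem:fact} adapt this theory to remote sources with delay. They are included for completeness. The new part of (\ref{eq:main}) is the upper bound.

On noiseless links, causal and zero-delay source codes are known to be within a constant number of bits of the rate-distortion function \cite{zf,zke,do}. These schemes require the decoder to receive every index correctly. For noisy channels, zero-delay maps for memoryless sources have been studied and optimized numerically \cite{akyol}.

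The closest earlier scheme is the analog matching of Kochman and Zamir \cite{kz}. It attains Shannon's limit for colored sources and channels by prediction and modulo operations, using lattices of growing dimension and hence growing delay. The scalar modulo converter of \cite{modadc} has no such delay, but its distortion is measured conditionally on the absence of overload. The high-SNR code below takes modulo prediction from these works, prediction of the quantized process from \cite{zke}, and precoding from \cite{tom,hm}. All errors are counted in its distortion.

Tree codes are due to Schulman \cite{schulman}, and their role in tracking over noisy channels was established by Sahai and Mitter \cite{sm}. The tree code used here is a convolutional lattice \cite{ssf}, drawn from a random Toeplitz ensemble as in \cite{sh}. The projection on random signs is the sketch of \cite{ams}. I am not aware of an earlier bound on the loss from delay or from absent feedback, on a noisy channel, that is uniform in the spectra.

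\subsection{Alternative Interpretations}
\subsubsection{The Value of Feedback}
The number $B(\sigma^2)$ is exactly the optimum with noiseless feedback. Thus (\ref{eq:main}) says that a feedback link can always be replaced by a fixed increase in power.

\subsubsection{A Gap to Capacity}
Multiplying the power by $\kappa$ raises the capacity by less than 22 bits. For a directly observed source and SNR at least $\kappa$, zero-delay codes therefore do as well as ideal separation at a rate within 22 bits of capacity, whatever the two spectra are.

\section{Notation}\label{sec:not}
Logarithms are natural, and $\int$ denotes the average over the unit circle. Transfer functions have real coefficients, and spectra are even. An element of the Hardy space $\Htwo$ is written $F=\sum_{l\ge0}F_lz^{-l}$ and acts on sequences by convolution. The projection of $R\in\mathcal L_2$ on $\Htwo$ is $R_+$. For a sequence $x$, $\norm{x}_J$ is its Euclidean norm on the index set $J$, and $x^+$ is $x$ with the entries at times $k\le0$ set to zero.

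Two facts from \cite{garnett} will be used. Let $\Psi\ge0$ and $\log\Psi$ be integrable, and let $\psi_l$ be the Fourier coefficients of $\log\Psi$. Then $F=\exp(\psi_0/2+\sum_{l\ge1}\psi_lz^{-l})$ is the outer function in $\Htwo$ with $|F|^2=\Psi$, and $1/F\in\Hinf$ if $\Psi$ is bounded away from zero. Szeg\H{o}'s theorem states that the infimum of $\int|a|^2\Psi$ over polynomials $a=1+a_1z^{-1}+\dots$ is $e^{\psi_0}$.

If $\tau$ is uniform on $[0,1)$, the random rounding $\lfloor x+\tau\rfloor$ has mean $x$ and variance at most $1/4$. By Hoeffding's lemma, $\E\exp\big(c(\lfloor x+\tau\rfloor-x)\big)\le e^{c^2/8}$ for real $c$.

\section{Problem Formulation}\label{sec:prob}
The model is the scalar one of \cite{jrbg}. Let $S,M,N,P,W\in\Hinf$, with $N$ and $W$ invertible in $\Hinf$ and $|S|^2+|M|^2$ bounded away from zero. The source $s$, the measurement noise and the channel noise are independent stationary zero-mean Gaussian sequences with spectral factors $S$, $M$ and $N$. The encoder observes the source plus the measurement noise. The decoder estimates $Ps$, and the error is weighted by $W$. A delay of $d$ samples corresponds to $P=z^{-d}$.

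Let $H$ be the outer factor of $|S|^2+|M|^2$. Filtering the measurement by $H^{-1}$ gives an equivalent observation $w$, whose entries are independent standard Gaussian. Since $W$ is causally invertible, the task is to estimate
\[
v=WPs=Rw+v^\perp,\qquad R=WPSS^*/H^*,
\]
where $v^\perp$ is independent of $w$ and has variance $\eta=\norm{WPS}_2^2-\norm R_2^2$. The channel is
\[
r=u+N\xi,
\]
with $\xi$ white standard Gaussian. Put $\nu=|N_0|=\exp\int\log|N|$.

A \emph{code} has $u_k=0$ for $k\le0$. For $k\ge1$, the input $u_k$ is a measurable function of $(w_l)_{l\le k}$, and the estimate $\hat v_k$ is a measurable function of $(r_l)_{l\le k}$. In a code \emph{with feedback}, $u_k$ may also depend on $(r_l)_{l<k}$. Codes are deterministic. Their power and distortion are
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\E u_k^2,\qquad
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\E(v_k-\hat v_k)^2 .
\]
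The infimum of the distortion at power at most $\sigma^2$ is $D(\sigma^2)$ without feedback and $\Dfb(\sigma^2)$ with feedback. By \cite[Theorem 1]{jrbg}, the LTI optimum $\Dlti(\sigma^2)$ is $\eta$ plus the minimum of (\ref{eq:lti}).

Two benchmarks will be used. The first is
\begin{equation}\label{eq:B}
B(q)=\eta+\inf\left\{\norm{R-X}_2^2+\int\Phi\ :\ \int\log\Big(1+\frac{|X|^2}{\Phi}\Big)\le\log(1+q)\right\},
\end{equation}
where $X\in\Htwo$ and $\Phi>0$ is an integrable spectrum. In the variables $X$ and $\Psi=\Phi+|X|^2$, the objective is affine and the constraint function $-\int\log(1-|X|^2/\Psi)$ is convex. Removing both logarithms from (\ref{eq:B}) gives the LTI problem for $N=1$ and $\sigma^2=q$.

For the second, let $D_W=\eta+\norm{R-R_+}_2^2$ be the error of the causal Wiener filter. By orthogonality, every code satisfies
\begin{equation}\label{eq:orth}
\E(v_k-\hat v_k)^2=D_W+\E\big((R_+w)_k-\hat v_k\big)^2 .
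\end{equation}
Shannon's converse then gives $D(\sigma^2)\ge\Dsh(\sigma^2)$, where
\[
\Dsh(\sigma^2)=D_W+\mathcal D(\mathcal C(\sigma^2)).
\]
Here $\mathcal D$ is the distortion-rate function of $R_+w$, and $\mathcal C(\sigma^2)$ is the maximum of $\frac12\int\log(1+\Psi/|N|^2)$ over spectra with $\int\Psi\le\sigma^2$. If $M=0$ and $P=z^{-d}$, then $R=WPH$ and $D_W=0$. In that case $\Dsh$ does not depend on $d$ and is the OPTA for unlimited delay.

\section{The Optimal Distortion up to a Constant Factor}\label{sec:sol}
The lower bound is derived first. A tree code is then introduced and used in two constructions, one for high and one for low SNR. The theorems follow by combining these.

\subsection{Lower Bound and Codes with Feedback}
\begin{lem}[Lower bound]\label{lem:lower}
If $1+q=2(\sigma^2+\norm N_2^2)/\nu^2$, then $\Dfb(\sigma^2)\ge B(q)$. If $N=1$, the same holds with $q=\sigma^2$.
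\end{lem}
\begin{proof}
Consider a code with feedback, power at most $\sigma^2$ and finite distortion $D_0$.

\step{Step 1: Information.} The outputs before time 1 are independent of $w$. Given $w$ and the earlier outputs, $r_k$ is Gaussian with variance $\nu^2$. The chain rule and Jensen's inequality give
\[
I(w;\hat v_1,\dots,\hat v_n)\le\frac n2\log\Big(\frac1{n\nu^2}\sum_{k=1}^n\E r_k^2\Big).
\]
In general $\E r_k^2\le2\E u_k^2+2\norm N_2^2$, and $\E r_k^2=\E u_k^2+1$ if $N=1$. Hence
\begin{equation}\label{eq:info}
\limsup_{n\to\infty}\tfrac1nI(w;\hat v_1,\dots,\hat v_n)\le\tfrac12\log(1+q).
\end{equation}

\step{Step 2: Limiting spectra.} Put $X^{(n)}_l=\frac1n\sum_{k=1}^n\E\hat v_kw_{k-l}$. This vanishes for $l<0$ by causality. Bessel's inequality gives $\|X^{(n)}\|_2^2\le\frac1n\sum_{k=1}^n\E\hat v_k^2$, which is bounded.

Let $w^{(n)}$ and $\hat v^{(n)}$ be the sequences set to zero outside $[1,n]$. Their expected joint periodogram is a positive semidefinite $2\times2$ matrix measure of bounded mass. Pass to a subsequence along which this measure converges weakly and $X^{(n)}$ converges weakly to some $X\in\Htwo$. The $l$th cross-coefficient of the periodogram differs from $X_l^{(n)}$ by $O(1/n)$. The limit therefore has entries $1$, $X$, $X^*$ and $|X|^2+\mu$, and the measure $\mu$ is nonnegative by semidefiniteness. Expanding the squared error gives
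\begin{equation}\label{eq:D0}
D_0\ge\eta+\norm{R-X}_2^2+\int d\mu .
\end{equation}

\step{Step 3: Feasibility.} Let $a=1+a_1z^{-1}+\dots$ be a polynomial, let $b$ be a trigonometric polynomial, and put $\zeta=aw^{(n)}-b\hat v^{(n)}$. For $1\le k\le n$, $\zeta_k$ is $w_k$ minus a function of $w_1,\dots,w_{k-1}$ and $\hat v^{(n)}$. Thus
\[
I(w;\hat v_1,\dots,\hat v_n)\ge-\frac12\sum_{k=1}^n\log\E\zeta_k^2\ge-\frac n2\log\Big(\frac1n\sum_{k\in\mathbb Z}\E\zeta_k^2\Big).
\]
Taking the limit and using (\ref{eq:info}),
\[
\norm{a-bX}_2^2+\int|b|^2d\mu\ge\frac1{1+q}.
\]
Let $\Phi$ be $\varepsilon>0$ plus the density of the absolutely continuous part of $\mu$. By density of trigonometric polynomials, $b$ may be taken to be zero on a null set carrying the singular part of $\mu$, and $aX^*/(|X|^2+\Phi)$ elsewhere. This gives
\[
\int|a|^2\frac{\Phi}{|X|^2+\Phi}\ge\frac1{1+q}
\]
for every $a$. By Szeg\H{o}'s theorem, $(X,\Phi)$ is feasible in (\ref{eq:B}). Now (\ref{eq:D0}) gives $B(q)\le D_0+\varepsilon$.
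\end{proof}

Adding a constant to $\Phi$ preserves feasibility. It is therefore enough, in (\ref{eq:B}), to consider $\Phi$ bounded away from zero.

\begin{lem}[Factorization]\label{lem:fact}
Let $(X,\Phi)$ be feasible in (\ref{eq:B}), with $\Phi$ bounded away from zero. Then there are $F,G,C,A\in\Htwo$ with $A_0=0$ and
\begin{equation}\label{eq:fact}
|F|^2=\Phi,\quad GC=X,\quad G(1+A)=F,\quad\norm C_2^2+\norm A_2^2\le q.
\end{equation}
Consequently, $\Dfb(q)\le B(q)$ if $N=1$.
\end{lem}
\begin{proof}
Define $q_0\le q$ by $\log(1+q_0)=\int\log(1+|X|^2/\Phi)$. Let $F$ and $G$ be the outer factors of $\Phi$ and $(\Phi+|X|^2)/(1+q_0)$. Then $F_0=G_0$ and $1/G\in\Hinf$. Put $C=X/G$ and $A=F/G-1$. Integrating $|C|^2+|1+A|^2=1+q_0$ gives (\ref{eq:fact}).

With feedback the encoder knows the past noise, so it can send $u=Cw^++A\xi^+$, at power at most $q$. The estimate $Gr^+=Xw^++F\xi^+$ has distortion $\eta+\norm{R-X}_2^2+\int\Phi$.
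\end{proof}

\subsection{A Lattice Tree Code}
Let $g_0=1,g_1,g_2,\dots$ be the sequence in Lemma \ref{lem:g} (in the appendix), and let $t$ be a real sequence. The codewords are the sequences $y=t+g*n$, where $n$ ranges over the integer sequences indexed by $1,2,\dots$. Given the earlier entries, $y_k$ ranges over a translate of $\mathbb Z$. Hence the \emph{label} $i_k=\lfloor y_k+\frac12\rfloor$ defines a causal bijection between codewords and integer sequences, and an encoder can choose the labels one at a time.

A codeword $\hat y$ is said to have \emph{age} $j$ at time $k$ if it first differs from the transmitted $y$ at time $k-j+1$. With $J=\{k-j+1,\dots,k\}$, Lemma \ref{lem:g} then gives
\begin{equation}\label{eq:dist}
\norm{\hat y-y}_J^2\ge\frac j{100},\qquad
\|\hat\imath-i\|_J\le\norm{\hat y-y}_J+\sqrt j\le11\norm{\hat y-y}_J .
\end{equation}
In both applications the receiver observes $\Delta y+\xi$, with $\Delta=300$.

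\begin{lem}\label{lem:tree}
\emph{(a)} Suppose that $\hat y$ has age $j$, and that $\norm\xi_J$ and $\norm{\xi-\Delta(\hat y-y)}_J$ are both at most $Z$. Then $Z^2\ge225j$ and $\|\hat\imath-i\|_J\le Z$.

\emph{(b)} If $\E\exp(Z^2/4)\le2^j$, then $\E\big[Z^6\mathbf 1\{Z^2\ge225j\}\big]\le e^{-27j}$.
\end{lem}
\begin{proof}
The triangle inequality gives $\norm{\hat y-y}_J\le Z/150$, so (a) follows from (\ref{eq:dist}). For $x\ge225j$ we have $x^3\le e^{x/8}\le e^{x/4}e^{-225j/8}$, which gives (b).
\end{proof}

\subsection{High SNR}
The next lemma bounds the propagation of errors. What matters is that $\rho$ is not multiplied by $j$ in the exponent.

\begin{lem}[Growth of prediction filters]\label{lem:growth}
Let $F\in\Htwo$ and $2\rho=\int\log(1+|F|^2)$. Let $\Lambda$ be the outer factor of $e^{2\rho}/(1+|F|^2)$. Then $\Lambda_0=1$, and for each $j\ge0$ the coefficients of index at most $j$ of $\Lambda$, and likewise of $\Lambda^{-1}$, have Euclidean norm at most $9^je^{\rho/4}$.
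\end{lem}
\begin{proof}
The function $\log(1+|F|^2)$ is nonnegative, so its Fourier coefficients satisfy $|\psi_l|\le\psi_0=2\rho$. Since $\log\Lambda=-\sum_{l\ge1}\psi_lz^{-l}$, it follows that $|\log\Lambda|\le\rho/4$ on $|z|=9$. Parseval's identity on that circle gives $\sum_l81^{-l}(\Lambda^{\pm1})_l^2\le e^{\rho/2}$.
\end{proof}

\begin{lem}[High-SNR code]\label{lem:high}
Let $N$ be arbitrary, $\theta>0$ and $2\rho=\int\log(1+|R_+|^2/\theta)$. Then
\[
D(5\cdot10^{10}\nu^2e^{2\rho})\le D_W+\theta .
\]
\end{lem}
\begin{proof}
Put $F=R_+/\sqrt\theta$, take $\Lambda$ from Lemma \ref{lem:growth}, and let $Q=\lceil4e^\rho\rceil\le5e^\rho$.

\step{Step 1: Quantization.} Let $f=Fw^+$ and $m_k=\lfloor f_k+\tau_k\rfloor$ for $k\ge1$, with $m_k=0$ for $k\le0$. Here $\tau_k$ is the Gaussian distribution function evaluated at $w_{-k}$. The $\tau_k$ are thus independent, uniform and independent of $f$, while the encoder is deterministic.

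Let $V=\Lambda m=\Lambda f+\Lambda(m-f)$ be the prediction error. Apply Hoeffding's lemma conditionally on $f$, and then the Gaussian moment formula. For a finitely supported sequence $c$, with transform also denoted $c$, this gives
\begin{equation}\label{eq:subg}
\E\exp\sum_kc_kV_k\le\exp\Big(\frac12\int|c|^2|\Lambda|^2\big(|F|^2+\tfrac14\big)\Big)\le\exp\big(\tfrac12e^{2\rho}\norm c^2\big).
\end{equation}

\step{Step 2: Representation.} The following definitions apply to any integer sequence $m$ vanishing for $k\le0$, with $V=\Lambda m$. The prediction $m_k-V_k$ depends only on earlier entries. Write
\[
m_k=Q\alpha_k+b_k,\quad0\le b_k<Q,\qquad\beta_k=\lfloor(m_k-V_k)/Q\rfloor ,
\]
with $\alpha_k$ an integer. For an integer $p$ and $\epsilon\in\{0,1\}$, let $\ell(p,\epsilon)=4p+\epsilon$ if $p\ge0$ and $\ell(p,\epsilon)=4|p|-2+\epsilon$ if $p<0$. This map is injective. Put
\[
\ell_k=\ell(\alpha_k-\beta_k,\ \beta_k\bmod2)\le4|V_k|/Q+5 .
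\]
A label sequence $i$ is said to \emph{represent} $m$ if, for every $k$,
\begin{equation}\label{eq:rep}
i_k=b_k+2Qc_k,\qquad c_k\text{ an odd multiple of }2^{\ell_k}.
\end{equation}
The label $i_k$ determines $b_k$ and $\ell_k$. Together with the earlier entries of $m$, these determine $m_k$. So a label sequence represents at most one $m$, and does so causally.

\step{Step 3: Encoder.} The receiver forms $\tilde r=N^{-1}r=N^{-1}u+\xi$. The quantity $(N^{-1}u)_k$ is $u_k/N_0$ plus terms known to the encoder. Use the tree code with $t=0$. At time $k$, the encoder picks a label satisfying (\ref{eq:rep}) and sets $u_k$ so that $(N^{-1}u)_k=\Delta y_k$. Among the allowed labels it picks one that minimizes $|u_k|$.

The allowed labels form an arithmetic progression with difference $4Q2^{\ell_k}$, so $|u_k|\le2\nu\Delta Q2^{\ell_k}$. By (\ref{eq:subg}),
\[
\E4^{\ell_k}\le4^5\,\E\exp\big(e^{-\rho}|V_k|\log4\big)\le2\cdot4^5e^{(\log4)^2/2}<5400 .
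\]
Hence $\E u_k^2\le4\cdot300^2\cdot25\cdot5400\,\nu^2e^{2\rho}\le5\cdot10^{10}\nu^2e^{2\rho}$.

\step{Step 4: Decoder.} At time $k$, the decoder considers the codewords $\hat y$ of length $k$ whose labels represent some sequence $\hat m$. It minimizes
\[
\sum_{l=1}^k\Big[(\tilde r_l-\Delta\hat y_l)^2+\hat V_l^2/Q^2\Big],\qquad\hat V=\Lambda\hat m ,
\]
and outputs $\hat v_k=\sqrt\theta\,\hat m_k$. A minimizer exists since the codewords form a closed discrete set. For $1\le j\le k$ and $J=\{k-j+1,\dots,k\}$, define
\[
Z_j^2=\norm\xi_J^2+\norm V_J^2/Q^2 .
\]
The sequences $\xi$ and $V$ are independent, so (\ref{eq:subg}) and Lemma \ref{lem:quad} (in the appendix) give $\E\exp(Z_j^2/4)\le2^j$.

Suppose that the minimizer has age $j$. Then $\hat m=m$ before $J$, and comparison with the true codeword gives
\begin{equation}\label{eq:cmp}
\norm{\xi-\Delta(\hat y-y)}_J^2+\|\hat V\|_J^2/Q^2\le Z_j^2 .
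\end{equation}
By Lemma \ref{lem:tree}(a), $Z_j^2\ge225j$, and $\gamma=\|\hat\imath-i\|_J$ satisfies $1\le\gamma\le Z_j$.

\step{Step 5: Size of an error.} It will be shown that
\begin{equation}\label{eq:size}
|\hat m_k-m_k|\le9^{3j}Z_j^3 .
\end{equation}

Suppose first that $9^je^{\rho/4}\gamma\le Q$. We prove by induction along $J$ that $\hat m_l-m_l=\hat\imath_l-i_l$. If this holds before time $l$, then Lemma \ref{lem:growth} and the Cauchy--Schwarz inequality show that the two predictions at time $l$ differ by at most $9^je^{\rho/4}\gamma\le Q$. Thus $|\hat\beta_l-\beta_l|\le1$. Moreover $|\hat\imath_l-i_l|\le\gamma\le Q$, whereas $\hat c_l\ne c_l$ in (\ref{eq:rep}) would give $|\hat\imath_l-i_l|\ge Q+1$. Hence $\hat c_l=c_l$ and $\hat\ell_l=\ell_l$. It follows that $\hat\beta_l$ and $\beta_l$ have the same parity, so they are equal, and then $\hat\alpha_l=\alpha_l$. Therefore
\[
\hat m_l-m_l=\hat b_l-b_l=\hat\imath_l-i_l ,
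\]
which completes the induction. In this case $|\hat m_k-m_k|\le\gamma\le Z_j$, and (\ref{eq:size}) holds.

Suppose instead that $9^je^{\rho/4}\gamma>Q$. We have $\hat m-m=\Lambda^{-1}(\hat V-V)$. The difference $\hat V-V$ vanishes before $J$, and $\|\hat V-V\|_J\le2QZ_j$ by (\ref{eq:cmp}). Lemma \ref{lem:growth} gives
\[
|\hat m_k-m_k|\le2\cdot9^je^{\rho/4}QZ_j .
\]
Since $Q\ge4e^\rho$,
\[
4e^{\rho/4}Q\le(Qe^{-\rho/4})^2<(9^j\gamma)^2\le9^{2j}Z_j^2 ,
\]
and (\ref{eq:size}) follows again.

\step{Step 6: Distortion.} Summing over the possible ages and using Lemma \ref{lem:tree}(b),
\[
\E(\hat m_k-m_k)^2\le\sum_{j\ge1}9^{6j}e^{-27j}<\tfrac14 .
\]
Also $\E(m_k-f_k)^2\le\frac14$, so $\E(\sqrt\theta f_k-\hat v_k)^2\le\theta$. Finally, $(R_+w)_k-\sqrt\theta f_k\to0$ in mean square, and the claim follows from (\ref{eq:orth}).
\end{proof}

\subsection{Low SNR}
The preceding code needs a fixed minimum power. For small $q$, the feedback code of Lemma \ref{lem:fact} is instead imitated in blocks of length about $1/q$. The encoder generates the noise of a virtual channel, and the decoder learns it from one integer per block.

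\begin{lem}[Low-SNR code]\label{lem:low}
If $N=1$ and $0<q\le1/49$, then $D(10^7q)\le B(q)$.
\end{lem}
\begin{proof}
Fix $(X,\Phi)$ and $F,G,C,A$ as in Lemma \ref{lem:fact}. Let $T=\lfloor1/(49q)\rfloor$, so that $1/98\le Tq\le1/49$, and let $I_b=\{(b-1)T+1,\dots,bT\}$. The $T\times T$ lower triangular Toeplitz matrix $A_T$ of $A$ has Frobenius norm at most $\sqrt{Tq}\le1/7$. Hence $\norm{(I+A_T)^{-1}}\le7/6$.

For the moment, the two terminals share independent uniform signs $\chi_k$ and independent variables $\tau_b$ and $t_b$, uniform on $[0,1)$. This randomness is removed in Step 5.

\step{Step 1: Virtual channel.} The encoder constructs sequences $e$ and $p$ block by block. Let $e^{<b}$ be $e$ on the blocks before $I_b$ and zero elsewhere. For $k\in I_b$, put
\[
U_k=(Cw^++Ae^{<b})_k ,
\]
which is available at time $k$. At the end of the block, put
\[
m_b=\Big\lfloor\sum_{k\in I_b}\chi_kU_k+\tau_b\Big\rfloor,\qquad
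p_k=\chi_km_b\ \ (k\in I_b),\qquad
e_{I_b}=(I+A_T)^{-1}(p-U)_{I_b}.
\]
These definitions give $p=Cw^++(1+A)e$.

Condition on $w$ and on the randomness of the earlier blocks, and write $U$, $p$ and $\chi$ for the vectors on $I_b$. Then $\E p=U$. Moreover,
\[
\E\big[\chi\chi^\top(\chi^\top U)^2\big]=\norm U^2I+2UU^\top-2\operatorname{diag}(U_k^2),
\]
so $\E pp^\top\preceq(3\norm U^2+\frac14)I$. In particular $\E[e\mid w]=0$, and different blocks of $e$ are uncorrelated.

It follows by induction that
\begin{equation}\label{eq:ind}
\E U_k^2\le q,\qquad\operatorname{Cov}(e)\preceq\tfrac12I .
\end{equation}
Indeed, the second bound on the earlier blocks gives $\E U_k^2\le\norm C_2^2+\frac12\norm A_2^2\le q$ on $I_b$. The covariance of $e_{I_b}$ is then at most $\frac{49}{36}(\frac3{49}+\frac14)I\preceq\frac12I$.

\step{Step 2: Transmission.} At times $k\in I_b$ with $k<bT$, the encoder sends $u_k=2U_k$. At time $bT$ it sends $\Delta y_b$, where $y$ is the tree codeword with shift $t$ and labels $m_1,m_2,\dots$. The differences $y_b-m_b$ are independent and uniform on $[-\frac12,\frac12)$, and they are independent of $(w,\chi,\tau,\xi)$. Thus $\E y_b^2\le Tq+\frac14+\frac1{12}\le1$. The average power is at most $4q+\Delta^2/T\le10^7q$.

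\step{Step 3: An ideal decoder.} Fix $k$ and let $b'=\lfloor k/T\rfloor$. Let $p'$ equal $p$ on the first $b'$ blocks, and let $p'_l=r_l/2=U_l+\xi_l/2$ for $b'T<l\le k$. Let $e'$ equal $e$ on the first $b'$ blocks and $(I+A_T)^{-1}\xi/2$ on the current one. Then $p'=Cw^++(1+A)e'$ up to time $k$, so
\begin{equation}\label{eq:ideal}
(Gp')_k=(Xw^+)_k+(Fe')_k .
\end{equation}
Here $\E[e'\mid w]=0$ and $\operatorname{Cov}(e')\preceq\frac12I$. The last term of (\ref{eq:ideal}) is therefore uncorrelated with $v$ and $w$, and has variance at most $\frac12\norm F_2^2$.

\step{Step 4: Decoding errors.} The actual decoder finds the scaled codeword $\Delta\hat y$ nearest to $(r_T,\dots,r_{b'T})$. It uses the labels $\hat m$ of $\hat y$ in place of $m$ when forming $(Gp')_k$. With $\delta=\hat m-m$, this adds to (\ref{eq:ideal}) the term
\begin{equation}\label{eq:extra}
\sum_{b\le b'}\delta_b\sum_{l\in I_b}G_{k-l}\chi_l .
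\end{equation}

The difference $\hat y-y$ is the point of the unshifted lattice nearest to $(\xi_T,\dots,\xi_{b'T})/\Delta$, and $\delta$ is the rounding of $(y-m)+(\hat y-y)$. Hence $\delta$ is symmetrically distributed and is independent of $(v,w,\chi,e')$. So (\ref{eq:extra}) is uncorrelated with all other terms, and its variance is
\[
\sum_{b\le b'}\E\delta_b^2\sum_{l\in I_b}G_{k-l}^2 .
\]

If $\delta_b\ne0$, then $\hat y$ has age $j>b'-b$, counted in blocks. Apply Lemma \ref{lem:tree}, with $Z$ the norm of the last $j$ noise samples seen by the tree code. This gives
\[
\E\delta_b^2\le\sum_{j>b'-b}e^{-27j}\le2e^{-27(b'-b+1)} .
\]
On the circle $|z|=e^{1/T}$, the Cauchy--Schwarz inequality gives $|A|\le\sqrt{qT/2}\le\frac12$, and thus $|G|\le2|F|$. Hence $\sum_hG_h^2e^{-2h/T}\le4\norm F_2^2$. Since $k-l<(b'-b+2)T$ for $l\in I_b$, the variance of (\ref{eq:extra}) is at most
\[
8\norm F_2^2\sum_{h\ge0}e^{-27(h+1)+2(h+2)}\le\tfrac12\norm F_2^2 .
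\]
Together with Step 3, this proves
\begin{equation}\label{eq:lowD}
\limsup_{k\to\infty}\E(v_k-\hat v_k)^2\le\eta+\norm{R-X}_2^2+\int\Phi .
\end{equation}

\step{Step 5: A deterministic code.} Given $\varepsilon>0$, choose a multiple $n$ of $T$ so large that the average distortion over $[1,n]$ exceeds the right side of (\ref{eq:lowD}) by at most $\varepsilon$. Restart the code every $n$ samples, with fresh shared randomness. The energy and the distortion of one such epoch, conditioned on its shared randomness, are integrable random variables. They are independent and identically distributed across epochs. By the strong law of large numbers, almost every realization of the shared randomness is a deterministic code with the same average power and distortion. Taking the infimum over $\varepsilon$ and $(X,\Phi)$ completes the proof.
\end{proof}

\subsection{Main Results}
The lemmas can now be combined. The first theorem is the main result of the paper.

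\begin{thm}[White channel noise]\label{thm:white}
Let $N=1$ and $\kappa=10^{13}$. For all $S,M,P,W$ as in Section \ref{sec:prob} and all $\sigma^2>0$,
\[
B(\sigma^2)=\Dfb(\sigma^2)\le D(\sigma^2)\le B(\sigma^2/\kappa).
\]
\end{thm}
\begin{proof}
The equality follows from Lemmas \ref{lem:lower} and \ref{lem:fact}, and the first inequality is immediate. It remains to prove $D(\kappa q)\le B(q)$. For $q\le1/49$, this follows from Lemma \ref{lem:low}.

For any $q$, let $(X,\Phi)$ be feasible in (\ref{eq:B}) and put $\theta=\norm{R_+-X}_2^2+\int\Phi$. The cost of $(X,\Phi)$, including $\eta$, is $D_W+\theta$. Since $|R_+|^2\le2|X|^2+2|R_+-X|^2$,
\[
1+\frac{|R_+|^2}\theta\le\Big(1+\frac{|X|^2}\Phi\Big)\Big(1+\frac{2(\Phi+|R_+-X|^2)}\theta\Big).
\]
The last factor has mean 3. By Jensen's inequality, $e^{2\rho}\le3(1+q)$ in Lemma \ref{lem:high}. Thus, for any $N$,
\begin{equation}\label{eq:anyN}
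D\big(15\cdot10^{10}\nu^2(1+q)\big)\le B(q).
\end{equation}
If $N=1$ and $q>1/49$, then $1+q<50q$, and the power in (\ref{eq:anyN}) is less than $\kappa q$.
\end{proof}

\begin{thm}[Colored channel noise]\label{thm:col}
Let $\kappa=10^{13}$. For all $S,M,N,P,W$ as in Section \ref{sec:prob} and all $\sigma^2\ge\norm N_2^2$,
\[
D(\kappa\sigma^2)\le\min\{\Dsh(\sigma^2),\Dfb(\sigma^2)\}.
\]
In particular, for a directly observed source, the zero-delay OPTA at power $\kappa\sigma^2$ is no larger than the OPTA for unlimited delay at power $\sigma^2$.
\end{thm}
\begin{proof}
Lemma \ref{lem:lower} and (\ref{eq:anyN}) give $D\big(3\cdot10^{11}(\sigma^2+\norm N_2^2)\big)\le\Dfb(\sigma^2)$, which implies the bound by $\Dfb$.

For the other bound, assume that $R_+\ne0$, since otherwise $D=D_W$. Put $\mathcal C=\mathcal C(\sigma^2)$ and $\theta=\mathcal D(\mathcal C)$. By reverse water-filling \cite{berger}, there is $\lambda>0$ such that
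\[
\theta=\int\min\{\lambda,|R_+|^2\},\qquad2\mathcal C=\int\log\max\{1,|R_+|^2/\lambda\}.
\]
Pointwise,
\[
1+\frac{|R_+|^2}\theta\le\max\Big\{1,\frac{|R_+|^2}\lambda\Big\}\Big(1+\frac{\min\{\lambda,|R_+|^2\}}\theta\Big),
\]
and the last factor has mean 2. Jensen's inequality gives $e^{2\rho}\le2e^{2\mathcal C}$ in Lemma \ref{lem:high}, and also $e^{2\mathcal C}\le(\sigma^2+\norm N_2^2)/\nu^2$. Hence
\[
D\big(10^{11}(\sigma^2+\norm N_2^2)\big)\le D_W+\theta=\Dsh(\sigma^2).\qedhere
\]
\end{proof}

\begin{rem}
The condition $\sigma^2\ge\norm N_2^2$ cannot be dropped from the comparison with $\Dsh$, whatever the constant. Let $S=P=W=1$ and $M=0$. Without feedback, the past of $w$ determines the past inputs, so
\[
I\big(w_k;(r_l)_{l\le k}\mid(w_l)_{l<k}\big)\le\tfrac12\log(1+\E u_k^2/\nu^2).
\]
By convexity, $D(\sigma^2)\ge1/(1+\sigma^2/\nu^2)$. Now let $|N|^2$ equal $L$ on half of the band and $1/L$ on the other half. Then $\nu=1$, while $\mathcal C(1)\ge\frac14\log(1+2L)$. As $L\to\infty$, $\Dsh(1)$ tends to zero, but $D$ at any fixed power does not.
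\end{rem}

\section{Example}\label{sec:ex}
Consider $S=1/(z-a)$ with $0<a<1$, $M=0$, $W=N=1$ and $P=z^{-d}$. The case $a=0.9$ was computed in \cite{jrbg}, where the LTI distortion at high SNR appeared to be about twice Shannon's limit. Within the same family, the loss against codes with the \emph{same} delay is unbounded.

\begin{cor}
For every $d\ge0$, $\sigma^2>0$ and $L\ge1$, there is $a<1$ such that
\[
\Dlti(L\sigma^2)>L\,D(\sigma^2).
\]
\end{cor}
\begin{proof}
Here $\eta=0$, $R\in\Htwo$ and $|R|=|S|$. For any $X$ and any power $q$,
\[
\norm{R-X}_2^2+\frac{\norm X_1^2}q\ge\frac{(\norm{R-X}_1+\norm X_1)^2}{1+q}\ge\frac{\norm S_1^2}{1+q}.
\]
Since $\norm S_1\to\infty$ as $a\to1$, it follows that $\Dlti(L\sigma^2)\to\infty$.

In (\ref{eq:B}), take $X=R$ and the constant $\Phi$ given by $1/\Phi=q-a^2q/(1+q)$. On the unit circle,
\[
|z-a|^2+\frac1\Phi=(1+q)\Big|z-\frac a{1+q}\Big|^2 ,
\]
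so the constraint holds with equality. Thus $B(q)\le\Phi\le(1+q)/q^2$ for all $a$. By Theorem \ref{thm:white}, $D(\sigma^2)$ stays bounded as $a\to1$.
\end{proof}

\section{Conclusion}\label{sec:con}
The delay-constrained OPTA for a scalar stationary Gaussian source has been determined up to a universal factor in power, at every SNR for white channel noise and at SNR at least one for colored noise. In these ranges the absence of feedback costs a bounded number of decibels. At SNR at least one, so does the delay constraint itself for a directly observed source. The restriction to LTI codes has unbounded cost.

The best value of $\kappa$ is not known. Other open problems are vector-valued signals, colored noise whose power exceeds that of the signal, and decoders of low complexity with the same uniform guarantee.

\appendix
\begin{lem}\label{lem:g}
There are real numbers $g_0=1,g_1,g_2,\dots$ with the following property. For all $j\ge1$ and all integers $n_1\ne0,n_2,\dots,n_j$, the numbers $y_l=\sum_{h=1}^lg_{l-h}n_h$ satisfy $\sum_{l=1}^jy_l^2\ge j/100$.
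\end{lem}
\begin{proof}
Draw $g_1,g_2,\dots$ independently and uniformly from $[0,1)$. For fixed $j$, the expected number of violating integer vectors is at most
\[
e^{j/2}\,\E\sum_{n_1\ne0}\ \sum_{n_2,\dots,n_j}\ \prod_{l=1}^je^{-50y_l^2}.
\]
For $l\ge2$, $y_l$ is $n_l+g_{l-1}n_1$ plus terms that involve only $g_1,\dots,g_{l-2}$ and $n_2,\dots,n_{l-1}$. Moreover, $g_{l-1}n_1$ is uniform modulo one. Summing over $n_l$ and averaging over $g_{l-1}$, for $l=j,\dots,2$ in turn, therefore replaces each factor by $\int_{\mathbb R}e^{-50y^2}dy=\sqrt{\pi/50}$. The remaining sum over $y_1=n_1\ne0$ is at most the same integral. The expected number is thus at most $(e\pi/50)^{j/2}<0.42^j$. The sum of these bounds over $j\ge1$ is less than one, so some realization has no violation.
\end{proof}

\begin{lem}\label{lem:quad}
If a random vector $Y\in\mathbb R^j$ satisfies $\E e^{c^\top Y}\le e^{\norm c^2/2}$ for all $c$, then $\E e^{\norm Y^2/4}\le2^{j/2}$.
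\end{lem}
\begin{proof}
Let $c$ be Gaussian with mean zero and covariance $I/2$, independent of $Y$. Then $\E e^{\norm Y^2/4}=\E e^{c^\top Y}\le\E e^{\norm c^2/2}=2^{j/2}$.
\end{proof}

\end{document}
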